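\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\hyp}{^{\mathrm{hyp}}}
\newcommand{\sh}[1]{\mathrm{sh}(#1)}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\relsh}{\mathbf{f}_*\mathbf{f}^*}
\DeclareMathOperator{\Map}{Map}
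\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PShv}
\DeclareMathOperator*{\colim}{colim}

\title{Approximate Fibrations without Local Contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a proper geometric morphism between arbitrary $\infty$-topoi is an approximate fibration if and only if it is a shape fibration, and if and only if the shape functor preserves all pullbacks along it. Kremer and Volpe obtained the first equivalence for locally contractible source and target. The main step is to show that every shape fibration, proper or not, is locally trivial with fibers of constant shape. We also give a fiberwise criterion, with examples showing that its hypotheses are needed, and a criterion in terms of open subsets for proper maps of arbitrary metrizable spaces.
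\end{abstract}

\section{Introduction}

Coram and Duvall \cite{CD} defined approximate fibrations as the proper maps of ANRs along which homotopies can be lifted with arbitrarily small error. This class contains the proper Hurewicz fibrations and the cell-like maps, and it has several descriptions that do not mention lifting. Kato \cite{Kato} showed that, for locally compact separable ANRs, it consists of the proper maps which are locally trivial in fiber shape theory. By work of Hughes, Taylor and Williams \cite{HTW}, it also consists of the proper maps for which the preimage of every open subset is a homotopy pullback (see \cite[Theorem 4.33]{KV}).

Kremer and Volpe \cite{KV} carried the subject over to higher topos theory. They call a geometric morphism $f\colon\X\to\Y$ an \emph{approximate fibration} if $f_*f^*$ is corepresentable internally to $\Y$. They call it a \emph{shape fibration} if the map of pro-animae
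\begin{equation}\label{eq:comparison}
\sh{\X_{/f^*U}}\longrightarrow\sh{\Y_{/U}}\times_{\sh{\Y}}\sh{\X}
\end{equation}
is invertible for every $U\in\Y$, and a \emph{shape quasi-fibration} if $\sh{\X_y}\to\sh{\X}\to\sh{\Y}$ is a fiber sequence for every point $y$ of $\Y$. Their main theorem \cite[Theorem 1.2]{KV} states that the three notions agree when $f$ is proper, $\X$ and $\Y$ are locally contractible, and $\Y\hyp$ has enough points. Their comparison of the first two notions does not use points \cite[Theorem 4.27]{KV}, but it depends on local contractibility. That hypothesis makes $\sh{f}$ a map of animae, whose fibers assemble into the corepresenting object. For a general map of pro-animae there is no evident candidate for this object.

Our first result removes the hypotheses on both $\X$ and $\Y$.

\begin{theorem}\label{intro:main}
For a proper geometric morphism $f\colon\X\to\Y$ between arbitrary $\infty$-topoi, the following conditions are equivalent.
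\begin{enumerate}[(1)]
\item $f$ is an approximate fibration;
\item $f$ is a shape fibration;
\item for every geometric morphism $\Y'\to\Y$, the map $\sh{\Y'\times_\Y\X}\to\sh{\Y'}\times_{\sh{\Y}}\sh{\X}$ is invertible.
\end{enumerate}
\end{theorem}

For $\Y=\An$, the implication from (1) to (3) is a case of the K\"unneth theorem of Lehner \cite{Lehner}, which extends one of Hoyois \cite{Hoyois}. The difficult implication is the one from (2) to (1). We derive it from a structure theorem which holds without properness.

\begin{theorem}\label{intro:structure}
For any geometric morphism $f\colon\X\to\Y$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $f$ is a shape fibration;
\item there are a cover $\{U_\alpha\}$ of $\Y$, animae $F_\alpha$ and maps $\sh{\X_{/f^*U_\alpha}}\to F_\alpha$ such that $\sh{\X_{/f^*V}}\to\sh{\Y_{/V}}\times F_\alpha$ is invertible for every $V\to U_\alpha$;
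\item there are a map of animae $E\to B$, a map $\sh{\Y}\to B$ and a map $\sh{\X}\to E$ over $B$ such that $\sh{\X_{/f^*U}}\to\sh{\Y_{/U}}\times_BE$ is invertible for every $U\in\Y$.
\end{enumerate}
\end{theorem}

In particular, being a shape fibration is local on the base, and it forces the fibers of $\sh{f}$ to be constant pro-objects. The shape fibrations of \cite{KV} are therefore much more rigid than the maps of the same name studied by Marde\v{s}i\'c and Rushing \cite{MR}, whose fibers over a connected base can have different shapes \cite{KM}.

The equivalence with shape quasi-fibrations fails if either local contractibility hypothesis is simply dropped. The following form of it holds under the assumptions which \cite[Theorem 1.1]{KV} makes for cell-like maps. It also holds, with no condition on $\X$, whenever $\Y$ has enough points.

\begin{theorem}\label{intro:fibers}
Let $f\colon\X\to\Y$ be proper. Suppose that $\Y\hyp$ has enough points, and that the constant objects of $\Y$ and the pushforwards of the constant objects of $\X$ are hypercomplete. Then $f$ is an approximate fibration if and only if it is a shape quasi-fibration and $\sh{f}$ is a base change of a map of animae. If $\Y$ is connected, the last condition can be replaced by the existence of one fiber $\X_y$ of constant shape.
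\end{theorem}

In Section~\ref{subsec:examples} we show that the assumptions on points, hypercompleteness and connectedness are each needed. We also show that, without properness, neither of the conditions (1) and (2) in Theorem~\ref{intro:main} implies the other.

For a map of topological spaces one would like to test \eqref{eq:comparison} on open subsets only. The reduction in \cite[Corollary 4.4]{KV} uses universality of colimits in $\An$, which is not available in $\Pro(\An)$. For metrizable spaces, the only obstruction comes from isolated points.

\begin{theorem}\label{intro:spaces}
Let $f\colon X\to Y$ be a proper map of metrizable spaces. Then $\Shv(X)\to\Shv(Y)$ is an approximate fibration if and only if $\sh{f^{-1}U}\to\sh{U}\times_{\sh{Y}}\sh{X}$ is invertible for every open $U\subseteq Y$ and the fibers over the isolated points of $Y$ have constant shape.
\end{theorem}

For ANRs, this condition is the one of Hughes, Taylor and Williams. Beyond ANRs, the term approximate fibration always has its topos-theoretic meaning in this paper.

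\section{Recollections on shapes and proper morphisms}

We fix notation and collect the results that we quote. Our conventions are those of \cite{HTT} and \cite[Section 2]{KV}.

\subsection{Constant objects}

Let $\Y$ be an $\infty$-topos. We write $A_\Y$ for the constant object on an anima $A$, and $G|_U$ for the restriction of $G\in\Y$ to $\Y_{/U}$. A \emph{cover} of $\Y$ is a set of objects $U_\alpha$ such that $\coprod U_\alpha\to1$ is an effective epimorphism. We call $\Y$ \emph{nonempty} if $1$ is not initial. A morphism is \emph{null} if it factors through a final object, and \emph{null over $G$} if it is null as a morphism of the slice over $G$.

\begin{lemma}\label{lem:nonempty}
Let $\Y$ be nonempty, and let $t\colon M\to M'$ be a map of animae.
\begin{enumerate}[(1)]
\item If $M_\Y$ has a global section, then $M$ is nonempty.
\item If $t_\Y$ is null, then $\pi_0(t)$ is constant.
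\item If $t_\Y$ is invertible, then so is $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\emptyset_\Y$ is initial. For (2), apply (1) to the anima of paths from $t(m)$ to $t(m')$, using that $(-)_\Y$ is left exact. For (3), by passing to fibers we may assume $M'=*$. Then $\Map(S^k,M)_\Y\simeq1$ for all $k\geq0$. By (1) and (2) each $\Map(S^k,M)$ is nonempty and connected, so $M$ is contractible.
\end{proof}

\subsection{Shape theory}

The inclusion $\An\subseteq\Pro(\An)$ preserves finite limits. For $A\in\An$, the functor $\Map(-,A)$ takes cofiltered limits of pro-animae to filtered colimits. Every map of pro-animae is the limit of an inverse system of maps of animae, indexed by a directed poset (see \cite[Section 5.3.1 and Proposition 5.3.5.15]{HTT}).

For $U\in\Y$ we abbreviate $\sh{\Y_{/U}}$ to $\sh{U}$, so that $\Map(\sh{U},A)\simeq\Map_\Y(U,A_\Y)$. Given a map of animae $p\colon E\to B$, let $A^p\to B$ be the internal hom from $E$ to $A\times B$ in $\An_{/B}$. Its fiber over $x\in B$ is $\Map(E_x,A)$. For every pro-anima $P$ over $B$ we have
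\begin{equation}\label{eq:exponential}
\Map_{/B}(P,A^p)\simeq\Map(P\times_BE,A).
\end{equation}
This is the definition of $A^p$ when $P$ is an anima, and both sides take cofiltered limits in $P$ to filtered colimits.

The shape of a compact metrizable space $Z$ is the limit of a tower of animae. To see this for $Z\neq\emptyset$, embed $Z$ in the Hilbert cube and apply \cite[Corollary A.8]{KV} to the distance from $Z$. This expresses $\sh{Z}$ as the limit of the shapes of the open $1/m$-neighborhoods of $Z$. These are ANRs, and so have constant shape \cite[Lemma 2.12]{KV}.

\subsection{Proper morphisms and internally compact objects}

Proper geometric morphisms are understood in the sense of \cite[Section 7.3.1]{HTT}. They are stable under base change, and their pushforwards commute with base change and preserve filtered colimits. Closed immersions are proper, and their base changes are given by preimages \cite[Section 7.3.2]{HTT}. A proper map of metrizable spaces induces a proper geometric morphism whose fibers are the sheaf topoi of its fibers \cite[Theorem 3.5.1, Corollary 3.5.4]{MWproper}.

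Let $\Omega_\Y$ be the $\Y$-category $U\mapsto\Y_{/U}$. For $f\colon\X\to\Y$, the functors $(f_{/U})_*(f_{/U})^*$ form a $\Y$-functor $\relsh\colon\Omega_\Y\to\Omega_\Y$. By definition, $f$ is an approximate fibration if $\relsh\simeq\Map_{\Omega_\Y}(L,-)$ for some $L\in\Y$. We need three facts from the internal category theory of Martini and Wolf.

\begin{proposition}\label{prop:internal}
Let $\Y$ be any $\infty$-topos.
\begin{enumerate}[(1)]
\item If $f\colon\X\to\Y$ is proper, then $\relsh$ preserves internally filtered colimits.
\item The $\Y$-functor $\Map_{\Omega_\Y}(L,-)$ preserves internally filtered colimits if and only if $L$ is locally constant with compact values.
\item A transformation between $\Y$-functors $\Omega_\Y\to\Omega_\Y$ which preserve internally filtered colimits is invertible if it is invertible at each constant object of $\Y$.
\end{enumerate}
\end{proposition}

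\begin{proof}
Part (1) is proved in \cite{MWproper} and part (2) in \cite[Corollary 2.2.3.8]{MWtopoi}. For (3) we follow the proof of \cite[Theorem 3.11]{KV}. As $\Omega_\Y$ is compactly generated \cite[Proposition 2.3.3.6]{MWtopoi}, invertibility can be tested on the internally compact objects of the slices $\Y_{/U}$. By (2), these are locally restrictions of constant objects of $\Y$.
\end{proof}

\subsection{Points}

A point of $\Y_{/U}$ consists of a point $z$ of $\Y$ and a point of the anima $z^*U$.

\begin{lemma}\label{lem:stalks}
Suppose that $\Y\hyp$ has enough points and that $G,G'\in\Y$ are hypercomplete. A map $G|_U\to G'|_U$ is invertible if its stalk at every point of $\Y_{/U}$ is invertible.
\end{lemma}

\begin{proof}
The underlying map $G\times U\to G'\times U$ is invertible at every point $z$ of $\Y$, as one sees fiberwise over $z^*U$. It is therefore $\infty$-connective. The forgetful functor $\Y_{/U}\to\Y$ preserves and reflects $\infty$-connective maps. So the given map is $\infty$-connective, and by adjunction its source and target are hypercomplete.
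\end{proof}

\section{Local triviality theorems}

In this section we prove Theorem~\ref{intro:structure}. We encode the shapes of all the objects $f^*U$ in the left exact functor
\[
T_f\colon\An\to\Y,\qquad T_f(A)=f_*(A_\X),
\]
which satisfies $\Map(U,T_fA)\simeq\Map(\sh{f^*U},A)$. We first classify the functors $\An\to\Y$ that are locally corepresented by an anima, and then give a criterion for recognizing them.

\subsection{Locally trivial functors}

For an anima $F$, let $h^F\colon\An\to\Y$ be the functor $A\mapsto\Map(F,A)_\Y$. For any functor $T\colon\An\to\Y$ and any $U\in\Y$, the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\Nat(h^F|_U,T|_U)\simeq\Map(U,TF).
\end{equation}

\begin{definition}
A section $U\to TF$ is \emph{universal} if the corresponding transformation $h^F|_U\to T|_U$ is invertible. We call $T$ \emph{locally trivial} if there are a cover $\{U_\alpha\}$ of $\Y$, animae $F_\alpha$, and universal sections $U_\alpha\to TF_\alpha$.
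\end{definition}

A locally trivial functor is left exact, and it preserves $\kappa$-filtered colimits if all $F_\alpha$ are $\kappa$-compact, since both properties can be checked on the cover.

\begin{construction}\label{con:twist}
Let $p\colon E\to B$ be a map of animae, and let $b\colon\sh{\Y}\to B$ be a map, regarded as a global section of $B_\Y$. Put $T_{b,p}(A)=1\times_{B_\Y}(A^p)_\Y$. By \eqref{eq:exponential},
\begin{equation}\label{eq:twist}
\Map(U,T_{b,p}A)\simeq\Map(\sh{U}\times_BE,A).
\end{equation}
For $x\in B$, let $U_x=1\times_{B_\Y}1$ be the pullback of $b$ and $x$. These objects cover $\Y$ as $x$ runs through representatives of $\pi_0B$. Over $U_x$ the sections $b$ and $x$ are identified, so $T_{b,p}|_{U_x}\simeq h^{E_x}|_{U_x}$. Hence $T_{b,p}$ is locally trivial. For $g\colon\Y'\to\Y$ we have $g^*T_{b,p}\simeq T_{b\circ\sh{g},p}$.
\end{construction}

\begin{remark}\label{rmk:dictionary}
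By \eqref{eq:twist}, a transformation $T_{b,p}\to T_f$ is the same as a family of maps $\sh{f^*U}\to\sh{U}\times_BE$, natural in $U$. Such a family automatically commutes with the projections to $\sh{U}$. Indeed, these projections correspond to transformations out of $h^*=(-)_\Y$, and by \eqref{eq:yoneda} this functor is initial among left exact functors. By naturality for $U\to1$, the family is then induced by a single map $\sh{\X}\to E$ over $B$.

Thus condition (3) of Theorem~\ref{intro:structure} says that $T_f\simeq T_{b,p}$ for some $b$ and $p$. Taking $B=*$ over each member of a cover, we see that condition (2) says that $T_f$ is locally trivial.
\end{remark}

The next proof adapts the usual construction of a classifying map from a frame bundle.

\begin{proposition}\label{prop:classification}
Let $T$ be locally trivial, with universal sections $U_\alpha\to TF_\alpha$. Then $T\simeq T_{b,p}$ for some $b$ and $p$ such that every fiber of $p$ is equivalent to one of the $F_\alpha$.
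\end{proposition}

\begin{proof}
Let $B$ be the full subgroupoid of $\An^\simeq$ on the $F_\alpha$, and let $p\colon E\to B$ be classified by the inclusion $B\to\An$. Universality of a section is stable under restriction and can be checked locally. So the universal sections form a subobject $P(F)\subseteq TF$, functorially in $F\in B$. The action $TF\times\Map(F,A)_\Y\to TA$ induces equivalences
\begin{equation}\label{eq:frames}
P(F)\times\Map(F,A)_\Y\xrightarrow{\ \simeq\ }P(F)\times TA,
\end{equation}
natural in $F\in B$ and $A\in\An$.

We claim that $P=\colim_{F\in B}P(F)$ is final. This is a local question, so assume $T=h^{F_0}$ with $F_0\in B$. A section of $TF=\Map(F_0,F)_\Y$ is locally given by a map $F_0\to F$. Over a non-initial object, Lemma~\ref{lem:nonempty}(3) shows that such a map is universal exactly when it is an equivalence. Hence $P(F)=\Map_B(F_0,F)_\Y$, and the colimit of this diagram is final.

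Let $b$ be the section $1\simeq P\to\colim_B1=B_\Y$. By descent, the functor $\colim\colon\Fun(B,\Y)\to\Y_{/B_\Y}$ is an equivalence, so it preserves products. The colimit of the left side of \eqref{eq:frames} is therefore $P\times_{B_\Y}(A^p)_\Y=T_{b,p}(A)$. The colimit of the right side is $P\times TA\simeq TA$.
\end{proof}

\subsection{Sectionwise colimits}

Let $(T_i)$ be a diagram of functors $\An\to\Y$ indexed by a directed poset, with a cocone $c_i\colon T_i\to T$.

\begin{definition}
The cocone is a \emph{sectionwise colimit at $U\in\Y$} if $\colim_i\Map(U,T_iA)\to\Map(U,TA)$ is invertible for every anima $A$.
\end{definition}

This condition concerns one anima $A$ at a time. The following observation makes it uniform over any set of animae.

\begin{lemma}\label{lem:uniform}
Suppose that $T$ and the $T_i$ are left exact. Let $W_s\in\Y$ and $A_s\in\An$ be indexed by a set $S$. If the cocone is a sectionwise colimit at $W=\coprod_sW_s$, then
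\[
\colim_i\prod_{s\in S}\Map(W_s,T_iA_s)\longrightarrow\prod_{s\in S}\Map(W_s,TA_s)
\]
is invertible.
\end{lemma}

\begin{proof}
Let $A=\coprod_sA_s$, so that $A_s$ is the fiber of $A\to S$ over $s$. For a left exact functor $T'$, consider the point of $\Map(W,T'S)$ whose restriction to $W_s$ is $W_s\to1\simeq T'\{s\}\to T'S$. The fiber of $\Map(W,T'A)\to\Map(W,T'S)$ over this point is $\prod_s\Map(W_s,T'A_s)$, naturally in $T'$. Now apply the hypothesis to $A$ and to $S$, and use that filtered colimits commute with fibers.
\end{proof}

\begin{theorem}\label{thm:rigidity}
If every $T_i$ is locally trivial and the cocone is a sectionwise colimit at every object of $\Y$, then $T$ is locally trivial.
\end{theorem}

\begin{proof}
The Yoneda embedding reflects colimits, so $TA$ is the colimit of the $T_iA$ in $\Y$. In particular $T$ is left exact. Choose local trivializations of all the $T_i$, and an uncountable regular cardinal $\kappa$ such that the animae occurring in them are $\kappa$-compact. Then the $T_i$ and $T$ preserve $\kappa$-filtered colimits. Let $\{A_s\}$ be a set of representatives of the $\kappa$-compact animae.

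We first find indices $i\leq j$ such that, for every $\kappa$-compact $A$,
\begin{enumerate}[(a)]
\item the map $c_i\colon T_iA\to TA$ has a section;
\item the transition map $t\colon T_iA\to T_jA$ is null over $TA$.
\end{enumerate}
Apply Lemma~\ref{lem:uniform} with $W_s=TA_s$. The family of identity maps lifts to some stage $i$, which gives sections $\sigma_s\colon TA_s\to T_iA_s$. Next apply the lemma with $W_s=T_iA_s$, and take the fiber over the family of the maps $c_i$. We obtain
\[
\colim_{j\geq i}\prod_s\Map_{/TA_s}(T_iA_s,T_jA_s)\simeq*.
\]
The points $(\mathrm{id})_s$ and $(\sigma_sc_i)_s$ at stage $i$ thus become homotopic at some stage $j$. This gives (b).

From now on we use only (a), (b) and the preservation of $\kappa$-filtered colimits. These properties are stable under restriction, and the conclusion is local. So we may pass to a cover and assume that $T_i=h^K$ and $T_j=h^{K'}$, with $K$ and $K'$ both $\kappa$-compact. By \eqref{eq:yoneda}, $c_j$ is a global section of $TK'$, and by (a) it lifts to $T_iK'$. The lift is a transformation $r\colon T_j\to T_i$ over $T$. Put $e=rt$. This is an endomorphism of $h^K$ over $T$, and by (b) its value at each $\kappa$-compact $A$ is null over $TA$.

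By \eqref{eq:yoneda} again, $e$ is a global section of $\Map(K,K)_\Y$. After passing to a further cover, we may assume that $e$ is induced by a map of animae $\epsilon\colon K\to K$, and that $\Y$ is nonempty. Define a left exact functor $R\colon\An\to\An$ by
\begin{equation}\label{eq:telescope}
R=\colim\bigl(\Map(K,-)\xrightarrow{\epsilon^*}\Map(K,-)\xrightarrow{\epsilon^*}\cdots\bigr).
\end{equation}
Since $e$ is a map over $T$, we obtain a transformation $R(-)_\Y\to T$. The colimit of a sequence of null maps is final, because the sequence can be refined so as to contain a cofinal subsequence of final objects. Applying this in $\Y_{/TA}$, we find that $R(A)_\Y\to TA$ is invertible for $\kappa$-compact $A$. Both sides preserve $\kappa$-filtered colimits, so $R(-)_\Y\simeq T$.

It remains to show that $R$ is corepresentable. Let $A$ be $\kappa$-compact, let $v\in R(A)$, and let $M\to M'$ be the map of fibers over $v$ induced by the first arrow of \eqref{eq:telescope}. Then $M_\Y\to M'_\Y$ is the pullback of $e\colon T_iA\to T_iA$ along $v\colon1\to TA$. It is therefore null, and its source has a global section by (a). By Lemma~\ref{lem:nonempty}, $M$ is nonempty and $\pi_0M\to\pi_0M'$ is constant. Proposition~\ref{prop:criterion} now gives $R\simeq\Map(F,-)$ for some anima $F$, and so $T\simeq h^F$.
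\end{proof}

\subsection{Shape fibrations}

\begin{construction}\label{con:approx}
Let $f\colon\X\to\Y$ be a geometric morphism. Write $\sh{f}$ as the limit of an inverse system of maps of animae $p_i\colon E_i\to B_i$, with projections $b_i\colon\sh{\Y}\to B_i$, and put $T_i=T_{b_i,p_i}$. The maps $\sh{f^*U}\to\sh{U}\times_{B_i}E_i$ are natural in $U$ and $i$. By \eqref{eq:twist} and the Yoneda lemma, the $T_i$ therefore form a directed diagram with a cocone $T_i\to T_f$. Since
\[
\sh{U}\times_{\sh{\Y}}\sh{\X}\simeq\lim_i\bigl(\sh{U}\times_{B_i}E_i\bigr)
\]
in $\Pro(\An)$, this cocone is a sectionwise colimit at $U$ if and only if \eqref{eq:comparison} is invertible for $U$.
\end{construction}

By Remark~\ref{rmk:dictionary}, the following statement is Theorem~\ref{intro:structure}.

\begin{theorem}\label{thm:structure}
For any geometric morphism $f\colon\X\to\Y$, the following conditions are equivalent.
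\begin{enumerate}[(1)]
\item $f$ is a shape fibration;
\item $T_f$ is locally trivial;
\item $T_f\simeq T_{b,p}$ for some $p\colon E\to B$ and $b\colon\sh{\Y}\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (1) implies (2), apply Theorem~\ref{thm:rigidity} to Construction~\ref{con:approx}. Proposition~\ref{prop:classification} shows that (2) implies (3). If (3) holds, Remark~\ref{rmk:dictionary} identifies \eqref{eq:comparison} with the equivalence $\sh{U}\times_BE\to\sh{U}\times_{\sh{\Y}}(\sh{\Y}\times_BE)$.
\end{proof}

\section{Approximate fibrations}

We now turn to proper morphisms. We prove the three remaining theorems of the introduction, and then examine their hypotheses.

\subsection{Approximate fibrations and shape fibrations}

\begin{theorem}\label{thm:main}
For a proper geometric morphism $f\colon\X\to\Y$, the following conditions are equivalent.
\begin{enumerate}[(1)]
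\item $f$ is an approximate fibration;
\item $f$ is a shape fibration;
\item the shape functor preserves every pullback along $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a compact anima $F$, the canonical map
\begin{equation}\label{eq:compacthom}
\Map(F,A)_\Y\longrightarrow\sHom(F_\Y,A_\Y)
\end{equation}
is invertible, because $F$ is a retract of a finite anima and $(-)_\Y$ is left exact.

Assume (1), and let $L$ corepresent $\relsh$. Then $T_f(A)\simeq\sHom(L,A_\Y)$. By Proposition~\ref{prop:internal}, $L$ is locally constant with compact values. So $T_f$ is locally trivial by \eqref{eq:compacthom}, and Theorem~\ref{thm:structure} gives (2).

Assume (2). By Theorem~\ref{thm:structure} there are universal sections $U_\alpha\to T_fF_\alpha$ on a cover by non-initial objects. Since $f$ is proper, $T_f$ preserves filtered colimits, and hence so does $h^{F_\alpha}|_{U_\alpha}$. By Lemma~\ref{lem:nonempty}(3), $\Map(F_\alpha,-)$ preserves filtered colimits, so $F_\alpha$ is compact. Proposition~\ref{prop:classification} thus gives an equivalence $\theta\colon T_{b,p}\to T_f$, where $p\colon E\to B$ has compact fibers. Put
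\[
L=1\times_{B_\Y}E_\Y.
\]
Over $U_x$ this object is constant with compact value $E_x$. By Remark~\ref{rmk:dictionary}, $\theta$ is induced by a map $\sh{\X}\to E$ over $B$, that is, by a global section of $f^*L$. By the internal Yoneda lemma, this section defines a transformation of $\Y$-functors
\[
\Theta\colon\Map_{\Omega_\Y}(L,-)\longrightarrow\relsh.
\]
The map $\sh{f^*U}\to\sh{U}\times_BE$ factors through $\sh{U\times L}$, naturally in $U$. Accordingly, $\theta$ factors as
\[
T_{b,p}(A)\longrightarrow\sHom(L,A_\Y)\xrightarrow{\ \Theta\ }T_f(A).
\]
Over $U_x$ the first arrow is \eqref{eq:compacthom} for $F=E_x$, so it is invertible. Therefore $\Theta$ is invertible at every constant object. By Proposition~\ref{prop:internal}, $\Theta$ is invertible, which proves (1).

Still assuming (2), let $g\colon\Y'\to\Y$ be any geometric morphism and put $\X'=\Y'\times_\Y\X$. Let $T\colon\An\to\Y$ be accessible and left exact. Taking global sections of the unique transformation $h^*\to T$ and of its pullback along $g$ yields a square of pro-animae, which depends only on the equivalence class of $T$. For $T=T_f$, proper base change identifies it with the first square below. For $T=T_{b,p}$, Construction~\ref{con:twist} identifies it with the second.
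\[
\begin{array}{ccc}
\sh{\X'}&\longrightarrow&\sh{\X}\\
\downarrow&&\downarrow\\
\sh{\Y'}&\longrightarrow&\sh{\Y}
\end{array}
\qquad\qquad
\begin{array}{ccc}
\sh{\Y'}\times_BE&\longrightarrow&\sh{\Y}\times_BE\\
\downarrow&&\downarrow\\
\sh{\Y'}&\longrightarrow&\sh{\Y}
\end{array}
\]
The second square is cartesian, so (3) holds. Finally, (2) is the case $\Y'=\Y_{/U}$ of (3).
\end{proof}

\begin{corollary}\label{cor:stability}
Proper approximate fibrations are closed under composition and arbitrary base change, and their fibers have constant shape.
\end{corollary}

\begin{proof}
Properness and condition (3) of Theorem~\ref{thm:main} have both closure properties. In the notation of the preceding proof, $\sh{\X_y}\simeq E_{b(y)}$.
\end{proof}

\subsection{Shape quasi-fibrations}

An object of $\Y$ is \emph{connected} if it is not initial and is not a coproduct of two non-initial objects. We call $\Y$ connected if $1$ is connected. We say that $\Y$ has \emph{open components} if $1$ is a coproduct of connected objects, which we then call the components of $\Y$. This holds if $\Y$ has constant shape, or if it is the sheaf topos of a connected or locally connected space.

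The last part of the next proof compares finite pieces of the inverse systems that describe different fibers. This idea goes back to Marde\v{s}i\'c \cite{Mardesic}.

\begin{theorem}\label{thm:fibers}
Let $f\colon\X\to\Y$ be proper. Suppose that $\Y\hyp$ has enough points, and that $A_\Y$ and $f_*(A_\X)$ are hypercomplete for every anima $A$. Among the conditions below, (1) and (2) are equivalent and imply (3). If $\Y$ has open components, all three are equivalent, and in (3) it suffices to have one fiber of constant shape over each component.
\begin{enumerate}[(1)]
\item $f$ is an approximate fibration;
\item $f$ is a shape quasi-fibration, and $\sh{f}$ is a base change of a map of animae;
\item $f$ is a shape quasi-fibration whose fibers have constant shape.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:structure} and~\ref{thm:main} show that (1) implies (2). Clearly (2) implies (3). For the converse implications it suffices, by the same theorems, to prove that $T_f$ is locally trivial. We will use that if $T_{b,p}\to T_f$ is induced by a map $\sh{\X}\to E$ over $B$, then by proper base change its stalk at a point $z$ corresponds to the map of pro-animae $\sh{\X_z}\to E_{b(z)}$.

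Assume (2), with $\sh{\X}\simeq\sh{\Y}\times_BE$. Then the induced transformation $T_{b,p}\to T_f$ is invertible on all stalks. The object $T_{b,p}(A)$ is a pullback of constant objects, so it is hypercomplete. Lemma~\ref{lem:stalks} gives $T_{b,p}\simeq T_f$.

Now assume that $\Y$ has open components and that $f$ is a shape quasi-fibration. Let $C$ be a component, and let $y$ be a point in $C$ such that $\sh{\X_y}$ is an anima $F$. We use the notation of Construction~\ref{con:approx}. For a point $z$ in $C$, let $F^z_k$ be the fiber of $p_k$ over $b_k(z)$, and write $F_k=F^y_k$. Then $\sh{\X_z}\simeq\lim_kF_k^z$ in $\Pro(\An)$. Since $C$ is connected, $b_k$ maps it into a single component of $B_k$.

The equivalence $\lim_kF_k\to F$ factors through some $F_i$, so $(F_k)_{k\geq i}$ is an inverse system over $F$. By Lemma~\ref{lem:proiso}, each $F_k\to F$ has a section, and for some $j\geq i$ the transition map $q\colon F_j\to F_i$ is null over $F$. Thus $q\simeq a\rho$, where $\rho\colon F_j\to F$ is the structure map and $a$ is a section of $F_i\to F$. In the homotopy category this is a factorization of $q$ as a split epimorphism followed by a split monomorphism. Such factorizations are unique up to isomorphism. If $(\phi_j,\phi_i)$ is an automorphism of the arrow $q$, then $q\simeq(\phi_i^{-1}a)(\rho\phi_j)$ is another one. Hence
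\begin{equation}\label{eq:monodromy}
\rho\phi_j\simeq\psi\rho\quad\text{for some equivalence }\psi\colon F\to F.
\end{equation}

Put $x=b_j(y)$ and $U=C\times U_x$, where $U_x$ is formed using $b_j$. Then $U\to C$ is an effective epimorphism. Over $U$ we have a transformation
\[
h^F\xrightarrow{\ \rho^*\ }h^{F_j}\simeq T_j\longrightarrow T_f,
\]
and we must show that it is invertible. By Lemma~\ref{lem:stalks} we may check this on stalks. A point of $\Y_{/U}$ is a point $z$ in $C$ together with a path $\gamma$ in $B_j$ from $b_j(z)$ to $x$. Let $\gamma_*\colon F_j^z\to F_j$ be the transport along $\gamma$. We regard $(F^z_k)_{k\geq j}$ as a system over $F$ by means of $\rho\gamma_*$. The stalk in question then corresponds to the map $\lim_kF^z_k\to F$.

Given $k\geq j$, choose $l\geq k$ such that $F_l\to F_k$ is null over $F$, and choose a path $\delta$ in $B_l$ from $b_l(z)$ to $b_l(y)$. Transport along $\delta$ and its images identifies $F^z_l\to F^z_k\to F^z_j\to F^z_i$ with $F_l\to F_k\to F_j\to F_i$. The transports along $\gamma$ and $\delta$ differ by an automorphism of $q$. By \eqref{eq:monodromy}, $\rho\gamma_*\simeq\psi\rho\delta_*$ for an equivalence $\psi$. So the diagram $F^z_l\to F^z_k\to F$ is equivalent to $F_l\to F_k\to F$, and $F^z_l\to F^z_k$ is null over $F$. By Lemma~\ref{lem:proiso}, $\lim_kF^z_k\to F$ is invertible.
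\end{proof}

\begin{remark}
This proves Theorem~\ref{intro:fibers}. If $\X$ and $\Y$ are locally contractible, then their constant objects are hypercomplete \cite[Corollary A.1.17]{HA} and $\sh{f}$ is itself a map of animae. As $f_*$ preserves hypercomplete objects, Theorems~\ref{thm:main} and~\ref{thm:fibers} then specialize to \cite[Theorem 1.2]{KV}.
\end{remark}

\subsection{Approximate fibrations of metrizable spaces}

The proof of Theorem~\ref{thm:rigidity} applies Lemma~\ref{lem:uniform} to large coproducts. In a metrizable space, we can replace these by disjoint open subsets converging to a point.

\begin{theorem}\label{thm:spaces}
For a proper map $f\colon X\to Y$ of metrizable spaces, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\Shv(X)\to\Shv(Y)$ is an approximate fibration;
\item the map \eqref{eq:comparison} is invertible for every open $U\subseteq Y$, and $f^{-1}(y)$ has constant shape for every isolated point $y\in Y$.
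\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and Corollary~\ref{cor:stability} show that (1) implies (2). Assume (2), put $T=T_f$, and fix a metric on $Y$ and a point $y\in Y$. It suffices to find a universal section of $T$ on a neighborhood of $y$. For isolated $y$ this is part of the hypothesis, so assume that $y$ is not isolated. For $z\in Y$ let $R_z\colon\An\to\An$ be the stalk of $T$. By proper base change, $R_z=\Map(\sh{f^{-1}(z)},-)$.

\emph{Step 1: passing to germs.} Let $\G=\colim_{V\ni y}\Fun(\An,\Shv(V))$ be the $\infty$-category of germs of functors at $y$. By \eqref{eq:yoneda}, $\Map_\G(h^F,S)\simeq(SF)_y$. In particular, $F\mapsto h^F$ is a fully faithful functor $\An\op\to\G$. The functors $T_i$ of Construction~\ref{con:approx} are locally trivial, so their germs lie in its essential image. The diagram of these germs therefore has the form $(h^{F_i})$ for an inverse system of animae $(F_i)$. The cocone $T_i\to T$ is a sectionwise colimit at every open subset. Taking stalks, we get $R_y\simeq\colim_i\Map(F_i,-)$.

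A \emph{test sequence} consists of animae $A_n$ and pairwise disjoint open subsets $W_n\subseteq Y$ such that every neighborhood of $y$ contains all but finitely many $W_n$. It defines a functor
\[
\Phi\colon\G\to\An,\qquad\Phi(S)=\colim_N\prod_{n\geq N}\Map(W_n,SA_n).
\]
The coproduct of the $W_n$ with $n\geq N$ is their union, so Lemma~\ref{lem:uniform} gives $\colim_i\Phi(h^{F_i})\simeq\Phi(T)$. The ind-object $(h^{F_i})$ of $\G$ depends only on the pro-anima $\sh{f^{-1}(y)}$. Hence every tower $(K_m)$ representing this pro-anima yields a cocone $h^{K_m}\to T$ in $\G$ with $\colim_m\Map(K_m,-)\simeq R_y$ and
\begin{equation}\label{eq:test}
\colim_m\Phi(h^{K_m})\xrightarrow{\ \simeq\ }\Phi(T)\quad\text{for every test sequence.}
\end{equation}

\emph{Step 2: the functor $R_y$ is corepresentable.} As $f^{-1}(y)$ is compact and metrizable, there is such a tower. Represent the cocone by transformations $h^{K_m}\to T$ on decreasing open neighborhoods $V_m$ of $y$, where the $m$-th one is compatible with the next over $V_{m+1}$. For $z\in V_n$ we get transformations $\Map(K_0,-)\to\dots\to\Map(K_n,-)\to R_z$. We claim the following.
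\begin{enumerate}[(a)]
\item There is an $m_0$ such that, for all $z\neq y$ sufficiently close to $y$ and all $A$, the map $\Map(K_{m_0},A)\to R_z(A)$ is surjective on $\pi_0$.
\item For every $m$ there is an $m'\geq m$ such that, for all $z\neq y$ sufficiently close to $y$, all $A$ and all $v\in R_z(A)$, the map of fibers $\Map(K_m,A)_v\to\Map(K_{m'},A)_v$ is constant on $\pi_0$.
\end{enumerate}
Suppose that (a) fails. Then there are points $z_n\in V_n$ whose distances from $y$ strictly decrease to zero, animae $A_n$, and points $v_n\in R_{z_n}(A_n)$ which do not lift to $\Map(K_n,A_n)$. Extend the $v_n$ over small disjoint balls $W_n\ni z_n$, chosen so as to form a test sequence. By \eqref{eq:test}, the resulting point of $\Phi(T)$ lifts to some $\Phi(h^{K_m})$. Then $v_n$ lifts to $\Map(K_m,A_n)$ for all large $n$, a contradiction.

Suppose that (b) fails for $m$. Then we similarly find $z_n$, $A_n$, $v_n$ and pairs of points of $\Map(K_m,A_n)_{v_n}$ which lie in different components of $\Map(K_n,A_n)_{v_n}$. Extending these data over small disjoint balls gives two points in one fiber of $\Phi(h^{K_m})\to\Phi(T)$. By \eqref{eq:test}, they are joined by a path in the fiber at some finite stage. For large $n$ this is again a contradiction, and the claims follow.

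We now verify the hypothesis of Proposition~\ref{prop:criterion} for $\Map(K_{m_0},-)\to\Map(K_{m_0'},-)\to R_y$, with $\kappa$ sufficiently large. Let $v\in R_y(A)$. It comes from some $w\in\Map(K_m,A)$ with $m\geq m_0$. Since $y$ is not isolated, there is a point $z$ at which (a) holds and (b) holds for $m$. By (a), some $w_0\in\Map(K_{m_0},A)$ has the same image as $w$ in $\pi_0R_z(A)$. By (b), $w_0$ and $w$ become homotopic in $\Map(K_{m'},A)$. So the fiber $\Map(K_{m_0},A)_v$ is nonempty.

Two points of this fiber give $w_1,w_2\in\Map(K_{m_0},A)$ and a path $\gamma$ between their images in $R_y(A)$. We must show that $\gamma$ comes, up to homotopy relative to its endpoints, from a path between their images in $\Map(K_{m_0'},A)$. It comes from such a path $\gamma_m$ in $\Map(K_m,A)$ for some $m\geq m_0'$. Choose $z$ at which (b) holds for both $m_0$ and $m$. By (b) for $m_0$, there is a path $\delta$ from $w_1$ to $w_2$ in $\Map(K_{m_0'},A)$ which becomes homotopic to $\gamma_m$ in $R_z(A)$. Regard the loop $\gamma_m^{-1}\delta$ as a point of $\Map(K_m,A^{S^1})$. As $R_z$ is left exact, this point has the same image in $\pi_0R_z(A^{S^1})$ as a constant loop. By (b) for $m$, the loop becomes nullhomotopic in $\Map(K_{m'},A)$. Thus $\delta$ maps to $\gamma$, and Proposition~\ref{prop:criterion} gives $R_y\simeq\Map(F,-)$ for some anima $F$.

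\emph{Step 3: triviality near $y$.} Apply \eqref{eq:test} to the constant tower $F$. We obtain a transformation $c\colon h^F\to T$ on a neighborhood of $y$ which is invertible on the stalk at $y$, and such that $\Phi(c)$ is invertible for every test sequence. Suppose that $c$ is not invertible on any open neighborhood $V$ of $y$. The stalk at $y$ and restriction to $V\setminus\{y\}$ are jointly conservative \cite[Lemma A.5.11]{HA}, and invertibility is local. So each $V$ contains an open subset $W$ at positive distance from $y$ such that $\Map(W,h^FA)\to\Map(W,TA)$ is not invertible for some $A$.

Inductively we get a test sequence for which each map $\Map(W_n,h^FA_n)\to\Map(W_n,TA_n)$ has a noncontractible fiber $M_n$. By left exactness, replacing $A_n$ by $A_n^{S^k}$ replaces $M_n$ by $\Map(S^k,M_n)$. We may therefore assume that every $M_n$ is empty or disconnected. Then $\colim_N\prod_{n\geq N}M_n$ is empty or disconnected as well. This anima is a fiber of the equivalence $\Phi(c)$, a contradiction.
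\end{proof}

\subsection{The role of the hypotheses}\label{subsec:examples}

\begin{example}[Properness]
The inclusion $(0,1)\to\mathbb{R}$ is \'etale, hence an approximate fibration \cite[Example 4.13]{KV}. It is not a shape fibration, as $U=(2,3)$ shows.

For the other direction, let $f$ be the inclusion of the generic point of the topological space $Y=\operatorname{Spec}\mathbb{Z}$. The sheaf $f_*A$ takes the value $A$ on every nonempty open subset, so it is the constant sheaf. Hence $T_f=h^*$, and $f$ is a shape fibration. The functor $f_*f^*$ sends every nonempty open subset to $1$, but it sends their product $\emptyset$ to $\emptyset$. As it does not preserve products, $f$ is not an approximate fibration. All the topoi in these two examples are locally contractible.
\end{example}

\begin{example}[Constant shape]
The map from the Cantor set to a point is a proper shape quasi-fibration, and \eqref{eq:comparison} is invertible for both open subsets of the base. By Corollary~\ref{cor:stability} it is not an approximate fibration. So the constancy conditions in Theorems~\ref{thm:fibers} and~\ref{thm:spaces} cannot be omitted.
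\end{example}

\begin{example}[Open components]
Let $Y=\{0\}\cup\{1/n: n\geq1\}$ and let $f\colon\{0\}\to Y$ be the inclusion. The topos $\Shv(Y)$ has enough points, and its shape is $Y$ regarded as a profinite set. Hence $f$ is a shape quasi-fibration with fibers $*$ and $\emptyset$. Both occur in every neighborhood of $0$, so $T_f$ is not locally trivial. Thus (3) need not imply (1) in Theorem~\ref{thm:fibers} when the components are not open.
\end{example}

\begin{example}[Hypercompleteness]
Taylor \cite{Taylor}, with a correction by Sakai \cite{Sakai}, constructed a map $t\colon Z\to Q$ from a compact metrizable space of nontrivial shape onto the Hilbert cube, all of whose fibers have trivial shape. It is not an approximate fibration. Otherwise $T_t$ would be locally trivial with contractible fibers, so $h^*\to T_t$ would be invertible and $t$ would be a shape equivalence. Following Keesling \cite{Keesling}, embed $Z$ in a second Hilbert cube $Q'$ and let $k\colon Q'\to Q'\cup_tQ$ be the quotient map.

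The cones $Ct$ and $Ck$ are maps between contractible compact metrizable spaces, with fibers of trivial shape. So they are shape quasi-fibrations and satisfy condition (2) of Theorem~\ref{thm:fibers}. Both have $t$ as a base change along a closed immersion, so neither is an approximate fibration. The target of $Ct$ and the source of $Ck$ are ANRs. Hence $Ct$ satisfies the hypothesis on $A_\Y$, and $Ck$ satisfies the hypothesis on $f_*(A_\X)$. Neither hypothesis suffices without the other.
\end{example}

\begin{example}[Enough points]
We use a variant of the enumeration locales of Joyal and Moerdijk \cite{JM}. Let $P$ be the poset of finite partial functions from $\mathbb{N}$ to $\mathbb{R}$, ordered by reverse inclusion. For $r\in\mathbb{R}$, let $D_r\subseteq1$ in $\PSh(P)$ be the sieve of those functions which take the value $r$. Let $\X$ be the intersection of the open subtopoi defined by the $D_r$. It consists of the presheaves $G$ with $G\simeq\sHom(D_r,G)$ for all $r$. A point of $\X$ would give a partial function from $\mathbb{N}$ onto $\mathbb{R}$, so there is none.

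For $\sigma\in P$, the presheaf $D_r\times\sigma$ is either $\sigma$ or the union of the representables $\sigma\cup\{(n,r)\}$ with $n\notin\operatorname{dom}\sigma$. All finite intersections of these are representable, so $D_r\times\sigma$ has contractible colimit. It follows that the constant presheaves lie in $\X$. Thus $A\mapsto A_\X$ is fully faithful and preserves limits, which means that $\X$ is locally contractible and has trivial shape.

The topos $\Y=\Fun(\Delta^1,\X)$ has the same two properties, and it has no points. Let $f\colon\X\to\Y$ be the closed immersion complementary to $U=(\emptyset\to1)$. It is proper, and it is vacuously a shape quasi-fibration. Since $\sh{U}\simeq*$ and $f^*U=\emptyset$, it is not a shape fibration.
\end{example}

\appendix

\section{Criteria for constancy}

This appendix contains two facts about pro-animae used above. The hypothesis of the first is a variant of strong movability in classical shape theory. Its proof uses the classical device of splitting an idempotent by a mapping telescope; compare the stability theorems of Edwards and Geoghegan \cite{EG}.

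\begin{proposition}\label{prop:criterion}
Let $\kappa$ be an uncountable regular cardinal, let $K$ and $K'$ be $\kappa$-compact animae, and let $R\colon\An\to\An$ be left exact and preserve $\kappa$-filtered colimits. Suppose given transformations
\[
\Map(K,-)\xrightarrow{\ t\ }\Map(K',-)\longrightarrow R.
\]
Assume that, for every $\kappa$-compact $A$ and every $v\in R(A)$, the fiber $\Map(K,A)_v$ is nonempty and $t$ maps it into a single component of $\Map(K',A)_v$. Then $R$ is corepresentable.
\end{proposition}

\begin{proof}
The second transformation is a point of $R(K')$. By assumption it lifts to $\Map(K,K')$, which gives a transformation $r\colon\Map(K',-)\to\Map(K,-)$ over $R$. The endomorphism $e=rt$ over $R$ is induced by a map $\epsilon\colon K\to K$. The colimit $F$ of $K\xrightarrow{\epsilon}K\xrightarrow{\epsilon}\cdots$ is $\kappa$-compact, and we have a transformation
\[
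\Map(F,-)\simeq\lim\bigl(\cdots\xrightarrow{e}\Map(K,-)\xrightarrow{e}\Map(K,-)\bigr)\longrightarrow R.
\]
Both sides preserve $\kappa$-filtered colimits, so it suffices to prove invertibility at each $\kappa$-compact $A$. The fiber over $v\in R(A)$ is the limit of the tower $\cdots\xrightarrow{e}M\xrightarrow{e}M$, where $M=\Map(K,A)_v$.

By assumption $M$ is nonempty, and $e$ maps it into one component $M^0$. Since $\kappa$ is uncountable, the $\kappa$-compact animae are those whose sets of components and homotopy groups are $\kappa$-small. So $A^{S^k}$ is $\kappa$-compact. Apply the assumption to the image of $v$ in $R(A^{S^k})\simeq R(A)^{S^k}$. It shows that $e$ is constant on $\pi_0\Map(S^k,M)$. Hence $e$ takes every map $S^k\to M$ to a nullhomotopic one, and so induces the trivial map on all homotopy groups of $M^0$. The towers formed by $M$ and by $M^0$ have the same limit, which is contractible by the Milnor exact sequences.
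\end{proof}

\begin{lemma}\label{lem:proiso}
Let $(F_k)$ be an inverse system of animae over an anima $F$, indexed by a directed poset. The map $\lim_kF_k\to F$ is invertible in $\Pro(\An)$ if and only if for every $k$ there is an $l\geq k$ such that $F_l\to F_k$ is null over $F$.
\end{lemma}

\begin{proof}
If the map is invertible, then $\Map_{/F}(F,F_k)\simeq\colim_l\Map_{/F}(F_l,F_k)$. So the class of the identity of $F_k$ comes from a section $F\to F_k$, which gives the required $l$.

Conversely, let $A$ be an anima. Each map $\Map(F,A)\to\Map(F_k,A)$ has a retraction. Moreover, for suitable $l$, the map $\Map(F_k,A)\to\Map(F_l,A)$ factors through $\Map(F,A)$ as a map under $\Map(F,A)$. Hence $\Map(F,A)\to\colim_k\Map(F_k,A)$ is bijective on $\pi_0$ and on all homotopy groups.
\end{proof}

\end{document}
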